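\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On Tanabe's construction of intertwining operators
for fixed point vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V^G$ be the fixed point subalgebra of a simple vertex operator algebra $V$
under a finite group $G$. Tanabe obtained a lower bound for the fusion rules among
the irreducible $V^G$-modules found inside irreducible $V$-modules.
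We give a short proof of his theorem, in which his intertwining operators arise by
restricting intertwining operators for $V$ to generating subspaces.
The proof rests on Schur's lemma and the Jacobi identity.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group of automorphisms of a simple vertex operator algebra $V$
(cf.\ \cite{FHL}). The problem of describing the modules and fusion rules of $V^G$
in terms of $V$ and $G$ goes back to \cite{DVVV}.
In \cite{DY} the irreducible $V$-modules are decomposed into irreducible
$V^G$-modules, and in \cite{T} Tanabe constructs intertwining operators among the
summands. The purpose of this note is to give a short proof of the main theorem
of \cite{T}.

The statement is as follows. For $i=1,2,3$ take a finite $G$-stable set $\cS_i$ of
inequivalent irreducible $V$-modules. Their direct sum $\cL_i$ carries an action of
a finite dimensional algebra $\cA_i$ commuting with $V^G$, so an irreducible
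$\cA_i$-module $W^i$ yields a $V^G$-module $M^i=\Hom_{\cA_i}(W^i,\cL_i)$.
From $W^1$, $W^2$ and the intertwining operators for $V$, Tanabe forms an
$\cA_3$-module $\cI_{12}$. His theorem provides an injective linear map
\[
\Phi:\Hom_{\cA_3}(W^3,\cI_{12})\longrightarrow I_{V^G}\binom{M^3}{M^1\ M^2}.
\]

The proof in \cite{T} depends on a linear independence lemma \cite[Lemma 4]{T},
modeled on Dong--Mason \cite[Lemma 3.1]{DM}. A linear relation is cut down to one
term in two rounds, the first using associativity of intertwining operators and the
second using commutativity. Each round also uses a surjectivity result for zero modes
\cite[Lemma 6.13]{DY}, and the remaining term is handled by
\cite[Proposition 11.9]{DL}. For the vertex operator of a module, Li \cite{L} and
Dong--Ren--Yang \cite[Section 3]{DRY} prove such lemmas without gradings, using
weak associativity and Jacobson's density theorem. McRae \cite[Section 3]{M1}
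gives another version of the lemma, and obtains the injection for the modules
contained in $V$ when $G$ is compact.

We do not start from a linear independence lemma. Instead we enlarge $M^i$ to a
$V$-module $N^i$, by dropping the requirement that a map $W^i\to\cL_i$ respect the
group elements. An element of $\cI_{12}$ is then just the matrix of a \emph{single}
intertwining operator for $V$ of type $\binom{\cL_3}{N^1\ N^2}$, and $\Phi$ is
restriction from $N^i$ to $M^i$. It is injective because $M^i$ generates $N^i$
(Lemma \ref{lemma:gen}) and because an intertwining operator is determined by its
values on generators (Lemma \ref{lemma:van}). Both rounds of elimination disappear.
Each lemma is proved here in a few lines, and none of the results listed in the
preceding paragraph is assumed.

The ingredients have precedents. Lemma \ref{lemma:gen} is the elementary fact behind
the density theorem (cf.\ \cite[Chapter XVII]{La}). Lemma \ref{lemma:van} is
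\cite[Proposition 11.9]{DL} with cyclic modules in place of irreducible ones.
The idea of viewing a $V^G$-module as the fixed points of an equivariant $V$-module
comes from Kirillov \cite{K} and McRae \cite{M1,M2}, who obtain equivalences of
categories when $V^G$ has a suitable tensor category of modules. We need no such
hypothesis. What this note contributes is the direct reduction of Tanabe's theorem
to the two lemmas.

Sect.~2 collects the definitions needed to state the theorem.
Sect.~3 contains the whole proof, followed by the special case $\cS_i=\{V\}$.

\section{Preliminary}

We keep $V$ and $G$ as above. Modules are understood as in \cite{FHL}, and we write
$Y(u,z)=\sum_{n\in\Z}u_nz^{-n-1}$ on every module. Weight spaces are finite
dimensional, so an endomorphism of an irreducible module has an eigenvalue and is
therefore a scalar (Schur's lemma).

\subsection{Multiplicity spaces in irreducible $V$-modules}

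The material of this subsection is due to Dong--Yamskulna \cite{DY}.
For a $V$-module $L$ and $a\in G$, let $L\circ a$ be the space $L$ with vertex
operators $Y(au,z)$. Let $\cS$ be a finite set of inequivalent irreducible
$V$-modules. We assume that $\cS$ is \emph{$G$-stable}: for all $L\in\cS$ and
$a\in G$, some member $L\cdot a$ of $\cS$ is isomorphic to $L\circ a$.
Choose linear bijections $\phi(a,L):L\to L\cdot a^{-1}$ with
$\phi(a,L)u_n=(au)_n\phi(a,L)$ and $\phi(1,L)=\mathrm{id}$.
By Schur's lemma there are nonzero scalars $\alpha_L(a,b)$ with
$\phi(a,L\cdot b^{-1})\phi(b,L)=\alpha_L(a,b)\phi(ab,L)$.

The algebra $\cA=\cA_\alpha(G,\cS)$ has basis $a\otimes e(L)$ ($a\in G$, $L\in\cS$)
and product
\[
(a\otimes e(K))(b\otimes e(L))=\delta_{K\cdot b,L}\,\alpha_L(a,b)\,ab\otimes e(L).
\]
It acts on $\cL=\bigoplus_{L\in\cS}L$, with $a\otimes e(L)$ acting as $\phi(a,L)$
on $L$ and as $0$ on the other summands. This action commutes with $V^G$.
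Hence, for an irreducible $\cA$-module $W$, the multiplicity space
\[
M(W)=\Hom_{\cA}(W,\cL)
\]
is a $V^G$-module under $(u_nv)(w)=u_n(v(w))$.

The elements $1\otimes e(L)$ are orthogonal idempotents with sum $1$, so
$W=\bigoplus_{L\in\cS}W_L$ with $W_L=(1\otimes e(L))W$. For $w\in W_L$ we abbreviate
$(a\otimes e(L))w\in W_{L\cdot a^{-1}}$ to $aw$. Every $v\in M(W)$ satisfies
\begin{equation}\label{eqn:M}
v(w)\in L,\qquad v(aw)=\phi(a,L)v(w)\qquad (w\in W_L,\ a\in G).
\end{equation}
Since $W$ is irreducible, every nonzero $v\in M(W)$ is injective.

\begin{theorem}\label{theorem:DY}{\rm (\cite{DY}, Theorem 6.14)}
The maps $w\otimes v\mapsto v(w)$ identify $\cL$ with $\bigoplus_W W\otimes M(W)$,
where $W$ runs over the inequivalent irreducible $\cA$-modules.
The $V^G$-modules $M(W)$ are nonzero, irreducible and pairwise inequivalent.
\end{theorem}

In \cite{T} our $W$, $M(W)$ and $v(w)$ are written $W_{(j,\lambda)}$,
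$M_{(j,\lambda)}$ and $w\otimes v$. Theorem \ref{theorem:DY} explains the interest
of the modules $M(W)$, but the proof of Theorem \ref{theorem:main} does not use it.

\subsection{Intertwining operators and the module $\cI_{12}$}

For a vector space $U$, let $U\{z\}$ be the space of formal series in complex powers
of $z$ with coefficients in $U$. We state the definition of \cite{FHL} with the
Jacobi identity written in components.

\begin{definition}
Let $N^1,N^2,N^3$ be $V$-modules. The space $I_V\binom{N^3}{N^1\ N^2}$ of
\emph{intertwining operators} consists of the linear maps
$N^1\otimes N^2\to N^3\{z\}$, $v\otimes w\mapsto f(v,z)w$, with the following
properties.
\begin{enumerate}
\item For each $\gamma\in\C$, the coefficient of $z^{\gamma-n}$ in $f(v,z)w$
vanishes for all large integers $n$.
\item $f(L(-1)v,z)w=\frac{d}{dz}f(v,z)w$.
\item For $u\in V$ and $m,n\in\Z$,
\begin{equation}\label{eqn:J}
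\begin{split}
\sum_{k\ge0}\binom nk(-z)^k\,u_{m+n-k}f(v,z)w
&=\sum_{k\ge0}\binom mk z^{m-k}f(u_{n+k}v,z)w\\
&\quad+\sum_{k\ge0}\binom nk(-z)^{n-k}f(v,z)u_{m+k}w.
\end{split}
\end{equation}
\end{enumerate}
Its dimension is the \emph{fusion rule} of this type.
\end{definition}

Formula (\ref{eqn:J}) is the coefficient of $z_0^{-n-1}z_1^{-m-1}$ in the usual
Jacobi identity, with $z_2=z$.

For $i=1,2,3$ let $\cS_i$ be a set as in Sect.~2.1, with associated $\phi_i$, $\cA_i$
and $\cL_i$. Following \cite{T}, put
\[
\cI=\bigoplus_{(L^1,L^2,L^3)\in\cS_1\times\cS_2\times\cS_3}
I_V\binom{L^3}{L^1\ L^2}\otimes L^1\otimes L^2 .
\]
An element $a\in G$ transports $f\in I_V\binom{L^3}{L^1\ L^2}$ to the intertwining
operator ${}_af$ of type
$\binom{L^3\cdot a^{-1}}{L^1\cdot a^{-1}\ L^2\cdot a^{-1}}$ determined by
\begin{equation}\label{eqn:af}
{}_af(\phi_1(a,L^1)v,z)\,\phi_2(a,L^2)w=\phi_3(a,L^3)f(v,z)w,
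\end{equation}
and $\cA_3$ acts on $\cI$ by
\[
(a\otimes e(L))(f\otimes v\otimes w)
=\delta_{L,L^3}\;{}_af\otimes\phi_1(a,L^1)v\otimes\phi_2(a,L^2)w .
\]
(When two such operators are composed, the scalars coming from $\phi_1$ and $\phi_2$
cancel, and only the one coming from $\phi_3$ remains.)

Let $W^i$ be an irreducible $\cA_i$-module and $M^i=M(W^i)$. Choose nonzero
$v^{10}\in M^1$ and $v^{20}\in M^2$, and set
\[
\cI_{12}=\bigoplus_{(L^1,L^2,L^3)}
I_V\binom{L^3}{L^1\ L^2}\otimes v^{10}(W^1_{L^1})\otimes v^{20}(W^2_{L^2}).
\]
By (\ref{eqn:M}) this is an $\cA_3$-submodule of $\cI$. It is the module denoted
$\cI_{(j_1,\lambda_1),(j_2,\lambda_2)}(v^{10},v^{20})$ in \cite{T}.

\section{Intertwining operators for $V^G$ as restrictions of intertwining
operators for $V$}

In this section we prove Tanabe's theorem. For $\cS$ and $W$ as in Sect.~2.1, set
\[
N(W)=\{p\in\Hom_\C(W,\cL)\mid p(W_L)\subset L\text{ for all }L\in\cS\}.
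\]
This is a $V$-module under $(u_np)(w)=u_n(p(w))$, and it contains $M(W)$ as a
$V^G$-submodule. A basis $\{x_s\}$ of $W$ with $x_s\in W_{L_s}$ gives an isomorphism
of $V$-modules
\begin{equation}\label{eqn:N}
N(W)\simeq\bigoplus_s L_s,\qquad p\mapsto (p(x_s))_s .
\end{equation}

\begin{lemma}\label{lemma:gen}
Every nonzero $v\in M(W)$ generates the $V$-module $N(W)$.
\end{lemma}

\begin{proof}
Suppose that $v$ generates a proper submodule. Since $N(W)$ is completely reducible
by (\ref{eqn:N}), some nonzero homomorphism $\pi:N(W)\to L$ with $L\in\cS$ kills $v$.
By Schur's lemma, $\pi$ is a linear combination of the projections $p\mapsto p(x_s)$
with $L_s=L$. So $\pi$ is evaluation at some nonzero $w\in W$, and $v(w)=0$.
This is impossible, because $v$ is injective.
\end{proof}

\begin{lemma}\label{lemma:van}
Let $N^1,N^2,N^3$ be $V$-modules and $f\in I_V\binom{N^3}{N^1\ N^2}$.
If $f(v,z)w=0$ for a generator $v$ of $N^1$ and a generator $w$ of $N^2$, then $f=0$.
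\end{lemma}

\begin{proof}
It suffices to show, for arbitrary $v\in N^1$ and $w\in N^2$, that $f(v,z)w=0$ implies
$f(u_nv,z)w=f(v,z)u_nw=0$ for all $u\in V$ and $n\in\Z$.
If $f(v,z)w=0$, the left side of (\ref{eqn:J}) is zero.
Choose $m$ so large that $u_{m+k}w=0$ for all $k\ge0$.
If $f(u_nv,z)w\neq0$ for some $n$, there is a largest such $n$, and for it
(\ref{eqn:J}) reads $0=z^mf(u_nv,z)w$, a contradiction. So $f(u_nv,z)w=0$ for all $n$.
Now (\ref{eqn:J}) with $n=0$ and arbitrary $m$ reads $0=f(v,z)u_mw$.
\end{proof}

\begin{theorem}\label{theorem:main}{\rm (\cite{T}, Theorem 2)}
For any irreducible $\cA_i$-modules $W^i$ $(i=1,2,3)$ and any nonzero
$v^{10}\in M^1$ and $v^{20}\in M^2$, there is an injective linear map
\[
\Phi:\Hom_{\cA_3}(W^3,\cI_{12})\longrightarrow I_{V^G}\binom{M^3}{M^1\ M^2}.
\]
Consequently the fusion rule of type $\binom{M^3}{M^1\ M^2}$ is at least
$\dim_\C\Hom_{\cA_3}(W^3,\cI_{12})$.
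\end{theorem}

\begin{proof}
Put $N^i=N(W^i)$. For $X=f\otimes v^{10}(w^1)\otimes v^{20}(w^2)$, where
$f\in I_V\binom{L^3}{L^1\ L^2}$ and $w^i\in W^i_{L^i}$, set
\[
\cY_X(p,z)q=f(p(w^1),z)\,q(w^2)\qquad(p\in N^1,\ q\in N^2).
\]
As the $v^{i0}$ are injective and evaluation at $w^i$ is a $V$-homomorphism
$N^i\to L^i$, this defines a linear map $X\mapsto\cY_X$ from $\cI_{12}$ to
$I_V\binom{\cL_3}{N^1\ N^2}$.

Take bases $\{x_s\}$ of $W^1$ and $\{y_t\}$ of $W^2$ as in (\ref{eqn:N}).
Any $X\in\cI_{12}$ is a sum
$\sum_{s,t}f^{st}\otimes v^{10}(x_s)\otimes v^{20}(y_t)$ with intertwining operators
$f^{st}$ into $\cL_3$, and $f^{st}$ is the restriction of $\cY_X$ to the $s$-th
summand of $N^1$ and the $t$-th summand of $N^2$. Thus $\cY_X=0$ forces $X=0$,
and Lemmas \ref{lemma:gen} and \ref{lemma:van} give
\begin{equation}\label{eqn:inj}
\cY_X(v^{10},z)v^{20}=0\ \Longrightarrow\ X=0 .
\end{equation}

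Now restrict to $p\in M^1$ and $q\in M^2$. Then $X\mapsto\cY_X(p,z)q$ is
$\cA_3$-linear. Indeed, for $X=f\otimes v^{10}(w^1)\otimes v^{20}(w^2)$ as above,
(\ref{eqn:M}) and (\ref{eqn:af}) give
\begin{align*}
\cY_{(a\otimes e(L))X}(p,z)q
&=\delta_{L,L^3}\;{}_af(p(aw^1),z)\,q(aw^2)\\
&=\delta_{L,L^3}\,\phi_3(a,L^3)f(p(w^1),z)\,q(w^2)
=(a\otimes e(L))\,\cY_X(p,z)q .
\end{align*}
So for $F\in\Hom_{\cA_3}(W^3,\cI_{12})$ the formula
\begin{equation}\label{eqn:Phi}
\bigl(\Phi(F)(p,z)q\bigr)(w)=\cY_{F(w)}(p,z)q\qquad(w\in W^3)
\end{equation}
defines a series $\Phi(F)(p,z)q$ with coefficients in
$\Hom_{\cA_3}(W^3,\cL_3)=M^3$, depending linearly on $F$, $p$ and $q$.
The axioms of an intertwining operator for $V^G$ can be tested by evaluating at the
finitely many vectors $w$ of a basis of $W^3$. They hold for each $\cY_{F(w)}$,
hence for $\Phi(F)$. Finally, if $\Phi(F)=0$, then $F(w)=0$ for all $w$ by
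(\ref{eqn:inj}).
\end{proof}

Evaluated at one fixed nonzero $w$, formula (\ref{eqn:Phi}) is the formula which
defines $\Phi$ in \cite{T}. So the two maps coincide.

Take now $\cS_i=\{V\}$ and $\phi_i(a,V)=a$, so that $\cA_i=\C G$.
For an irreducible character $\chi$ of $G$, let $W_\chi$ be a module affording it and
put $V_\chi=M(W_\chi)$, which is nonzero by Theorem \ref{theorem:DY}.
Since ${}_aY=Y$ for all $a\in G$, the $G$-module $\cI_{12}$ contains
$Y\otimes v^{10}(W^1)\otimes v^{20}(W^2)\simeq W^1\otimes W^2$.
This gives the following special case.

\begin{corollary}{\rm (\cite{T}, Corollary 3)}
For irreducible characters $\chi_1,\chi_2,\chi_3$ of $G$, the fusion rule of type
$\binom{V_{\chi_3}}{V_{\chi_1}\ V_{\chi_2}}$ is at least the multiplicity of
$W_{\chi_3}$ in $W_{\chi_1}\otimes W_{\chi_2}$.
\end{corollary}

\end{document}
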